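\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection.\alph{equation}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\RP{\mathbb{RP}}
\def\CP{\mathbb{CP}}
\def\XX{\mathcal{X}}
\def\cl#1{\langle #1\rangle}
\def\dist{\operatorname{dist}}
\def\Tr{\operatorname{Tr}}
\begin{document}
\title[Scissors congruence of Riemannian metrics]{Scissors congruence of Riemannian
metrics and the heat trace asymptotics on a manifold with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Two compact Riemannian manifolds of dimension $m\ge3$ with the same volume,
boundary area, and Euler characteristic can be cut into the same finitely many
pieces after perturbations of the metrics which are arbitrarily small in
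$C^\alpha$. This holds for every $\alpha<1$ and fails for $\alpha=1$. Thus any
$C^\alpha$ continuous invariant which is determined by the integrals of all local
invariants is a function of these three numbers.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a compact Riemannian manifold of dimension $m\ge2$ whose boundary
is smooth and possibly empty. Write $dx$ and $dy$ for the measures which $g$
induces on $M$ and on $\partial M$, and write $v(M)$ and $w(M)$ for their total
masses. Let $\Delta_g^p$ be the Laplacian on $p$ forms with absolute boundary
conditions. As $t\downarrow0$,
$$\Tr_{L^2}(e^{-t\Delta^p_g})\sim\textstyle\sum_{n\ge0}a_n(g,p)\,t^{(n-m)/2}\,.$$
Each coefficient is a {\it curvature integral}. By this we mean an expression
$$\textstyle\int_MP(g)\,dx+\int_{\partial M}Q(g)\,dy$$
in which $P(g)$ and $Q(g)$ are continuous functions whose value at a point depends
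only on the isometry class of the germ of $g$ at that point. We do not ask that
$P$ and $Q$ be polynomial. Three numbers can be read off at once \cite{G95}:
\begin{equation}\label{eqn1.a}
\begin{gathered}
a_0(g,0)=(4\pi)^{-m/2}v(M),\qquad a_1(g,0)=\tfrac14(4\pi)^{(1-m)/2}w(M),\\
\textstyle\sum_p(-1)^pa_m(g,p)=\chi(M)\,.
\end{gathered}
\end{equation}

The other coefficients of the supertrace vanish after integration, although their
local densities need not vanish. Gilkey, Kirsten, and Vassilevich \cite{GKV}
computed the first of these divergence terms for the twisted de Rham complex on a
manifold with boundary. The invariance theory which they use was developed by
Gilkey, who also applied it to answer a question of Singer: which local formulas
compute topological invariants? See \cite{G75,G95}, and \cite{NN} for a recent
account.

\begin{theorem}\label{thm1.1}
Let $P$ be a scalar polynomial invariant of the metric in dimension $m$. If the
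integral of $P$ over every closed $m$ dimensional manifold is independent of the
metric, then $P$ is the sum of a divergence and a multiple of the Euler integrand.
\end{theorem}

Theorem \ref{thm1.1} treats one integral at a time, and only those integrals which
do not depend on the metric. It does not say what can be learned about the topology
or the shape of $(M,g)$ from the full heat expansion, or from all curvature
integrals together. That is the question which we study.

A {\it region} is a relatively compact subset of a Riemannian manifold whose
topological frontier is null for the measure $dx+dy$. Two regions $A$ and $B$ are
{\it (scissors) congruent}, written $A\cong B$, if, up to null sets, they are finite
disjoint unions of regions $A_i$ and $B_i$ such that an isometry from a
neighborhood of $\bar A_i$ onto a neighborhood of $\bar B_i$ carries $A_i$ to $B_i$.
Isometries are diffeomorphisms of manifolds with boundary, so they match boundary
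points with boundary points. Congruent manifolds have the same curvature integrals.
In particular, they have the same heat trace asymptotics for every natural operator
of Laplace type with natural local boundary conditions.

All metrics in this paper are smooth. H\"older norms are taken in a fixed finite
atlas. Our main result is:

\begin{theorem}\label{thm1.2}
Let $(M,g)$ and $(N,h)$ be compact Riemannian manifolds of dimension $m\ge3$, with
or without boundary. Let $0<\alpha<1$. The following are equivalent.
\begin{enumerate}
\item $v(M)=v(N)$, $w(M)=w(N)$, and $\chi(M)=\chi(N)$.
\item There are metrics $g'$ and $h'$, arbitrarily close to $g$ and $h$ in
$C^\alpha$, such that $(M,g')\cong(N,h')$.
\item There are metrics $g'$ and $h'$, arbitrarily close to $g$ and $h$ in
$C^\alpha$, for which all curvature integrals agree.
\item There are metrics $g'$ and $h'$, arbitrarily close to $g$ and $h$ in
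$C^\alpha$, such that $a_n(g',p)=a_n(h',p)$ for all $n$ and $p$.
\end{enumerate}
\end{theorem}

The range of $\alpha$ is sharp. After an integration by parts, the total scalar
curvature of a closed manifold involves only the metric and its first derivatives.
It is therefore continuous in the Lipschitz norm. If $m\ge3$, it takes different
values on metrics of the same volume on the same manifold. So (1) does not imply
(4) when $\alpha=1$.

There is a version for oriented manifolds, and one for surfaces.

\begin{theorem}\label{thm1.3}
Let $m\ge2$ and let $(M,g)$ and $(N,h)$ satisfy Theorem \ref{thm1.2} (1).
\begin{enumerate}
\item Let $M$ and $N$ be closed and oriented and let $\alpha<1$. Then Theorem
\ref{thm1.2} (2) holds with orientation preserving isometries if and only if $M$
and $N$ have the same Pontryagin numbers.
\item Let $M$ and $N$ be oriented with non-empty boundary and let $\alpha<\frac23$.
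Then Theorem \ref{thm1.2} (2) holds with orientation preserving isometries.
\item Let $m=2$. Then Theorem \ref{thm1.2} (2) holds for $\alpha<1$ if the surfaces
are closed, and for $\alpha<\frac23$ otherwise.
\end{enumerate}
\end{theorem}

We do not know whether $\frac23$ can be replaced by $1$. Passing to the limit in
Theorem \ref{thm1.2} (3) answers the question raised above.

\begin{corollary}\label{cor1.4}
Let $m\ge3$. Let $\mathcal{I}$ be a real valued invariant of compact Riemannian
manifolds of dimension $m$ which is continuous in the metric in $C^\alpha$ for some
$\alpha<1$. Suppose that $\mathcal{I}$ takes the same value on any two manifolds
whose curvature integrals all agree. Then $\mathcal{I}$ is a function of $v$, $w$,
and $\chi$.
\end{corollary}

For example, take a round sphere and a closed hyperbolic manifold of dimension $3$
with the same volume. After perturbations which change every distance and every
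eigenvalue of $\Delta^0$ by a factor as close to $1$ as we please, no curvature
integral distinguishes them. The perturbed manifolds are in general not
isospectral.

Theorem \ref{thm1.2} is a Riemannian counterpart of Hilbert's third problem
\cite{Ha,Sa} in which no analogue of the Dehn invariant survives. The closest
earlier results known to us are the following. Karras, Kreck, Neumann, and Ossa
\cite{KKNO} classified closed manifolds up to cutting and pasting along
hypersurfaces; see \cite{HMMRS} for manifolds with boundary. No metric is present
in that theory. Yu \cite{Yu} showed that an invariant of closed combinatorial
manifolds which is an arbitrary function of the numbers of simplices depends only
on the Euler characteristic. Van den Berg, Gilkey, and Kirsten \cite{BGK} showed
that the heat coefficients of smooth structures can grow arbitrarily fast.

The proof begins with a stable statement. We write $A+B$ for the disjoint union,
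and $nA$ for the disjoint union of $n$ copies of $A$.

\begin{lemma}\label{lem1.5}
Let $(M,g)$ and $(N,h)$ have totally geodesic boundaries, both empty or both
non-empty, and let $\chi(M)=\chi(N)$. There is a compact manifold $X$, closed if
$M$ is closed, and there are metrics $k^\pm$ on $X$ with totally geodesic boundary,
such that
$$(M,g)+(X,k^-)\cong(N,h)+(X,k^+)\,.$$
The same holds for oriented manifolds and orientation preserving isometries,
provided that the Pontryagin numbers agree when $M$ and $N$ are closed.
\end{lemma}

The main difficulty is to remove $X$. The change from $k^-$ to $k^+$ can be broken
into small local changes, and these can be copied into $M$ and $N$. But the copies
take up far more volume than $M$ and $N$ possess. To overcome this, we approximate
$M$ by a smoothed polyhedron. Its congruence class is a polynomial in the scale.
Since the curvature is concentrated in codimension $2$, the two leading coefficients
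are flat. Modulo flat pieces, this replaces $M$ by a signed sum of
$O(\Lambda^{m-2})$ copies of size $O(\Lambda^{-1})$. Their total volume is
$O(\Lambda^{-2})$, and this gain is exactly what the range $\alpha<1$ requires.
Polynomiality under dilation is due to Hadwiger \cite{Ha} and McMullen \cite{Mc} for
polytopes. The concentration of curvature in codimension $2$ is the basis of the
work of Regge \cite{Re} and of Cheeger, M\"uller, and Schrader \cite{CMS}.

The paper is arranged as follows. Section \ref{Sect2} contains a cancellation lemma
and a quantitative lemma which breaks up a change of metric. Section \ref{Sect3}
derives Lemma \ref{lem1.5} from the structure of the bordism rings. Section
\ref{Sect4} treats polyhedra and their dilations. Theorems \ref{thm1.2} and
\ref{thm1.3} are proved in Section \ref{Sect5}.

\section{Cutting and pasting Riemannian metrics}\label{Sect2}

We treat the unoriented and the oriented settings together. In the latter, all
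manifolds are oriented and all isometries and charts preserve the orientation.
Congruences can be composed, and they preserve the volume $v$ and the boundary area
$w$ of a region. Two regions $A$ and $B$ which are fundamental domains for the same
properly discontinuous isometric action are congruent, by means of the pieces
$A\cap\gamma B$. If the action is free and the quotient is a compact manifold, then
both are congruent to the quotient.

Let $e$ be the Euclidean metric and let $H:=\RR^{m-1}\times[0,\infty)$. A {\it ball}
is a round ball in $\RR^m$. A {\it half ball} is the intersection of $H$ with a ball
centered on $\partial H$, regarded as a region in $H$. A {\it box} is either a
parallelepiped in $\RR^m$, or a region $Q\times[0,s]$ in $H$ where $Q$ is a
parallelepiped in $\RR^{m-1}$. We write
$$A\approx B\quad\text{if}\quad A+F\cong B+F'\quad
\text{for some finite sums of boxes $F$ and $F'$}\,.$$
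This is an equivalence relation which is compatible with sums. The proof of
Assertion (2) below is Zylev's argument; see \cite{Sa}.

\begin{lemma}\label{lem2.1}
\begin{enumerate}
\item Two finite sums of boxes with the same $v$ and the same $w$ are congruent.
\item Let $F$ be a finite sum of regions in $\RR^m$ and in $H$. Suppose that $A$
contains a ball, and that $A$ contains a half ball if $w(F)>0$. If $A+F\cong B+F$,
then $A\cong B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parallelepipeds of equal volume are congruent by translations \cite{Ha}. So each is
congruent to a rectangular box over the unit cube. These can be stacked, and hence a
sum of parallelepipeds is determined up to congruence by its volume. Now cut all the
boxes in $H$ at one small height, and apply this observation in dimensions $m-1$
and $m$. This proves Assertion (1).

To prove Assertion (2), add the same regions to both sides so that $F$ is a sum of
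cubes, each lying in $\RR^m$ or standing on $\partial H$. The latter are needed only
if $w(F)>0$. Let $R\subset A$ be the given half ball if $w(F)>0$ and the given ball
otherwise. Subdivide until every cube $c$ satisfies $2v(c)<v(R)$ and either $w(c)=0$
or $2w(c)<w(R)$. We may cancel the cubes one at a time. Thus we suppose given a
congruence $f:A+c\to B+c$.

The region $R\setminus f^{-1}(c)$ has more volume than $c$, and more boundary area
if $w(c)>0$. By counting the cubes of a fine grid, we find a region $c'\cong c$
inside it. Precede $f$ by the congruence of $A+c$ which exchanges $c$ and $c'$. Now
$f(c)\subset B$. Follow $f$ by the congruence of $B+c$ which exchanges $f(c)$ and
$c$. The result maps $c$ to $c$, and so it maps $A$ to $B$.
\end{proof}

Call two metrics $k_0$ and $k_1$ on $X$ {\it compatible} if they have the same
normal lines along $\partial X$ and if $\partial X$ is totally geodesic for both.
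There is no condition if $X$ is closed. In collar coordinates $(y^a,r)$ with
$\partial_r$ normal, the conditions read $k_{ra}=0$ and $\partial_rk_{ab}=0$ at
$r=0$. They are linear, so $\partial X$ is totally geodesic for every
$k_t:=(1-t)k_0+tk_1$. The next result is a quantitative form, for metrics, of the
fragmentation argument familiar from the theory of diffeomorphism groups. Let
$[\,\cdot\,]_\alpha$ be the H\"older seminorm.

\begin{lemma}\label{lem2.2}
Let $k_0$ and $k_1$ be compatible metrics on a compact manifold $X$. There are
constants $C$ and $\rho_0$ with the following property. Let $0<\rho<\rho_0$ and let
$k^-$ and $k^+$ be metrics within $\rho^2$ of $k_0$ and $k_1$ in $C^\alpha$. Then
there are balls and half balls $B_i$ of radius $C\rho$, metrics $e_i^\pm$ on $B_i$,
and a region $Y$ such that:
\begin{enumerate}
\item There are at most $C\rho^{-m-2}$ balls and at most $C\rho^{-m-1}$ half balls.
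There are no half balls if $X$ is closed.
\item The tensors $e_i^\pm-e$ have compact support in $B_i$, and
$$\sup|e_i^\pm-e|\le C\rho^2,\qquad[e_i^\pm-e]_\alpha\le C\rho^{2-\alpha}\,.$$
\item $\sum_i(B_i,e_i^-)\cong(X,k^-)+Y$ and $\sum_i(B_i,e_i^+)\cong(X,k^+)+Y$.
\end{enumerate}
The constants are uniform when $(k_0,k_1)$ ranges over a compact set in $C^\infty$.
\end{lemma}

\begin{proof}
Cover $X$ by open metric balls $D_1,\dots,D_n$ for $k_0$ of two kinds. Those of the
first kind have radius $4\rho$ and are centered on $\partial X$. Those of the second
kind have radius $\rho$ and are centered at distance at least $3\rho$ from
$\partial X$. Take the centers $x_s$ of each kind to be a maximal $\rho/2$ separated
set. Then $n\le C\rho^{-m}$, at most $C\rho^{1-m}$ balls are of the first kind, and
the overlap is bounded. There is a partition of unity $\psi_s$, with $\psi_s$
compactly supported in $D_s$, such that $|d\psi_s|\le C/\rho$. Choose cutoff
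functions $\zeta_s$ with $|d\zeta_s|\le C/\rho$ which equal $1$ near $\bar D_s$ and
are supported in the concentric ball of twice the radius.

Let $J:=\lceil\rho^{-2}\rceil$. Pass from $k^-$ to $k^+$ in $J$ rounds of $n$ steps,
adding $J^{-1}\psi_s(k^+-k^-)$ at step $s$ of each round. Index the steps by $i$.
Let $l_i^-$ and $l_i^+$ be the metrics before and after step $i$. Suppose this is
step $s$ of its round and that $tJ$ rounds have been completed. Then
$$\sup|l_i^\pm-k_t|\le C\rho^2\quad\text{and}\quad
[l_i^\pm-k_t]_\alpha\le C\rho^{2-\alpha}\,.$$
Extend $k_0$ and $k_1$ slightly beyond $\partial X$ and introduce normal coordinates
for $k_t$ at $x_s$. If $x_s\in\partial X$, these coordinates straighten the boundary,
because it is totally geodesic. They carry the support of $\zeta_s$ into a half ball
or a ball $B_i$ of radius $C\rho$, according to the kind of $D_s$. On that support
$|k_t-e|\le C\rho^2$ and $|\partial k_t|\le C\rho$. Set
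$$e_i^\pm:=e+\zeta_s\cdot(l_i^\pm-e)\,.$$
Assertions (1) and (2) follow.

The metrics $e_i^\pm$ equal $l_i^\pm$ near $\bar D_s$ and equal each other near
$B_i\setminus D_s$. Hence
$$(B_i,e_i^\pm)\cong(D_s,l_i^\pm)+Y_i$$
with the same region $Y_i$ for both signs. Let $E$ be an atom of the Boolean algebra
generated by $D_1,\dots,D_n$. If $D_s$ does not contain $E$, then the step does not
change the metric near $\bar E$. Let $i_1<\dots<i_\nu$ be the remaining steps; there
is at least one. Near $\bar E$ we have
$$l_{i_1}^-=k^-,\qquad l_{i_1}^+=l_{i_2}^-,\quad\dots,\quad
l_{i_{\nu-1}}^+=l_{i_\nu}^-,\qquad l_{i_\nu}^+=k^+\,.$$
Thus $E$ contributes $(E,k^-)$ to one sum, $(E,k^+)$ to the other, and otherwise the
same regions to both. Summing over $E$ gives Assertion (3).
\end{proof}

\section{Bordism theory}\label{Sect3}

In this section we prove Lemma \ref{lem1.5}. If $M$ and $N$ are closed, call a
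Riemannian manifold of dimension $m$ {\it admissible} if it is closed. Otherwise
call it admissible if it is compact and its boundary is totally geodesic or empty.

An admissible metric which is given near a compact subset of a manifold extends to
an admissible metric on the whole manifold. Indeed, take any extension and write it
as $dr^2+g_r$ in its geodesic collar. Subtract
$r\zeta(r)\,\partial_rg_r|_{r=0}$, where $\zeta$ is a cutoff function which equals
$1$ near $0$ and has very small support. This makes the boundary totally geodesic
and changes nothing near the compact set.

Let $G$ be the Grothendieck group of the monoid of congruence classes of admissible
manifolds. The differences $[X,k^+]-[X,k^-]$ of two admissible metrics on one
manifold form a subgroup $G_0$. The image $\cl{M}$ of $[M,g]$ in $G/G_0$ depends only
on the diffeomorphism type of $M$. If $\cl M=\cl N$, then
$$(M,g)+(X,k^-)+Z\cong(N,h)+(X,k^+)+Z$$
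for suitable admissible manifolds, and we may absorb $Z$ into $X$. So it suffices to
show that $\cl M=\cl N$. We start with a counterpart of the surgery formula of
\cite{KKNO}.

\begin{lemma}\label{lem3.1}
\begin{enumerate}
\item If boundaries are allowed, then $\cl M=\chi(M)\cl{D^m}$.
\item In the closed setting, $\cl{\partial W}=\chi(W)\cl{S^m}$ for every compact
manifold $W$ of dimension $m+1$.
\item In the closed setting, $\cl{S^m}=0$ if $m$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_1'$ and $M_2'$ be obtained from $M_1$ and $M_2$ by attaching handles of the
same index $p$. Neighborhoods of the two handles are diffeomorphic to one standard
model. The model has an orientation reversing symmetry, so this remains true in the
oriented setting. Choose admissible metrics on $M_1$ and $M_1'$ which agree outside
a small neighborhood of the handle. Copy them to $M_2$ and $M_2'$ on a larger
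neighborhood, and extend them by one and the same metric. Exchanging the two
neighborhoods gives
$$M_1'+M_2\cong M_1+M_2'\,.$$
Thus $\delta_p:=\cl{M_1'}-\cl{M_1}$ depends only on $p$. We have
$\delta_0=\cl{D^m}$. Attaching a cancelling pair of handles to $D^m$ shows that
$\delta_p+\delta_{p+1}=0$. A handle decomposition of $M$ now yields Assertion (1).

Attaching a handle to a manifold of dimension $m+1$ changes its boundary by a
surgery. The same exchange shows that the resulting change in the class of the
boundary depends only on the index, and it is $\cl{S^m}$ for index $0$. Assertion (2)
follows as before.

Let $m$ be odd. Taking $W=S^{m+1}$ gives $2\cl{S^m}=0$. The space $\RP^m$ is an
oriented boundary, so $\cl{\RP^m}\in\ZZ\cl{S^m}$. Since $S^m\cong2\RP^m$ for the round
metrics, $\cl{S^m}\in2\ZZ\cl{S^m}=0$.
\end{proof}

Assertion (1) proves Lemma \ref{lem1.5} when the boundaries are non-empty. We
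suppose for the rest of this section that all manifolds are closed. Apply Assertion
(2) to a bordism and to a cylinder. This shows that $\cl{\,\cdot\,}$ induces a
homomorphism $\Phi$ from the bordism group, $\mathfrak N_m$ or $\Omega_m$ according
to the setting, to the quotient of $G/G_0$ by $\ZZ\cl{S^m}$.

For $b$ odd and $c$ even, the {\it Dold manifold} $P(b,c)$ is the quotient of
$S^b\times\CP^c$ by $(x,z)\mapsto(-x,\bar z)$. It is orientable. A reflection of $S^b$
induces an orientation reversing isometry of $P(b,c)$, whose mapping torus
$Q(b,c)\to S^1$ is a {\it Wall manifold}. We use the following results of Thom
\cite{Th}, Dold \cite{Do}, Milnor \cite{Mi}, and Wall \cite{Wa}.

\begin{theorem}\label{thm3.2}
\begin{enumerate}
\item The $\ZZ_2$ algebra $\mathfrak N_*$ is generated by the even dimensional real
projective spaces and by Dold manifolds.
\item A class in $\Omega_m$ whose Pontryagin numbers vanish has order at most $2$.
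\item Let $\mathfrak W_*\subset\mathfrak N_*$ consist of the classes of manifolds $W$
for which $w_1(W)$ is induced by a map $f:W\to S^1$. This algebra is generated by
connected orientable manifolds and by Wall manifolds. Sending $W$ to a regular fiber
of $f$ defines a homomorphism $\mathfrak W_{m+1}\to\Omega_m$ whose image is the set of
classes of order at most $2$.
\end{enumerate}
\end{theorem}

The twisting in these generators is by isometries, so it can be cut away. Compare
the bundles over the circle studied by Conner and Floyd \cite{CF}.

\begin{lemma}\label{lem3.3}
\begin{enumerate}
\item In the unoriented setting, the image of $\Phi$ is zero if $m$ is odd and is
generated by $\Phi(\RP^m)$ if $m$ is even.
\item In the oriented setting, $\Phi$ vanishes on the classes of order $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S^b_+$ be a hemisphere. Both $P(b,c)$ and $\RP^b\times\CP^c$ are congruent to the
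fundamental domain $S^b_+\times\CP^c$. Since $b$ is odd, $\RP^b$ is an oriented
boundary. Hence, in either setting, $\Phi$ vanishes on every product which has a Dold
manifold as a factor.

Now let $b,c\ge1$ be arbitrary. Give each disk a rotationally symmetric metric which
is a cylinder over the unit sphere near the boundary, and write
$$S^{b+c+1}=(S^b\times D^{c+1})\cup(D^{b+1}\times S^c)\,.$$
The set $(S^b_+\times D^{c+1})\cup(D^{b+1}\times S^c_+)$ is a fundamental domain for
the antipodal map. Each disk is in turn a fundamental domain for the antipodal map of
its double. Therefore
$$\RP^{b+c+1}\cong\RP^b\times\RP^{c+1}+\RP^{b+1}\times\RP^c$$
for suitable metrics. If $b$ is even and $c$ is odd, then the last term bounds. We may
multiply this congruence by any closed manifold. So $\Phi$ takes the value
$\Phi(\RP^m)$ on every product of even dimensional real projective spaces. Assertion
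(1) follows from Theorem \ref{thm3.2} (1).

By Theorem \ref{thm3.2} (3), the classes of order $2$ are generated by the fibers $V$
of maps
$$Y\times Q_1\times\dots\times Q_l\longrightarrow T^l\longrightarrow S^1\,.$$
Here $Y$ is connected and orientable, $l\ge1$, $Q_i$ is the Wall manifold with fiber
$P_i$, and the second map is the sum. Thus $V$ is a bundle over $T^{l-1}$ with
connected fiber $Y\times P_1\times\dots\times P_l$, and it is locally a Riemannian
product. Trivializing it over a fundamental cube gives
$$V\cong T^{l-1}\times Y\times P_1\times\dots\times P_l$$
for one of the two orientations of the product. Hence $\Phi(V)=0$.
\end{proof}

\medbreak\noindent{\it Proof of Lemma \ref{lem1.5} for closed manifolds.}
By Lemma \ref{lem3.3} and Theorem \ref{thm3.2} (2),
$$\cl M-\cl N=i\cl{\RP^m}+j\cl{S^m}$$
where $j\in\ZZ$ and $i\in\{0,1\}$, and where $i=0$ in the oriented setting or if $m$
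is odd. For $m$ odd, apply Lemma \ref{lem3.1} (3). For $m$ even, the
Chern-Gauss-Bonnet theorem shows that $\chi$ is well defined on $G/G_0$. Thus
$i+2j=0$, and so $i=j=0$. \qed

\section{Polyhedra, smoothing, and dilations}\label{Sect4}

Let $r$ be the last coordinate on $\RR^q\times\RR$. We call $\{r=0\}$ the {\it
mirror}. We say that $(M,g)$ is {\it prepared} if it is isometric to a submanifold of
$\RR^q\times[0,\infty)$ with two properties:
\begin{enumerate}
\item For some $r_0>0$, the part of $M$ where $r\le r_0$ is the cylinder
$\partial M\times[0,r_0]$.
\item $M$ contains an open set $U$ which lies in an affine $m$ plane. This set is a
half ball centered on $\partial M$ if $\partial M\ne\emptyset$, and is a ball
otherwise.
\end{enumerate}
We shall use repeatedly that tensors which converge uniformly, and whose first
derivatives stay bounded, converge in $C^\alpha$ for every $\alpha<1$.

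\begin{lemma}\label{lem4.1}
Let $v(M)=v(N)$ and $w(M)=w(N)$. Then $g$ and $h$ can be approximated in $C^\alpha$ by
prepared metrics for which these two equalities still hold.
\end{lemma}

\begin{proof}
Let $F:M\to\RR^q$ be an isometric embedding \cite{Na}. Suppose
$\partial M\ne\emptyset$ and write $g=ds^2+g_s$ in the geodesic collar. Fix an embedded
unit speed curve $(\xi,\eta):[-1,\infty)\to[0,\infty)^2$ which equals $(0,s+1)$ near
$s=-1$, which equals $(s,\eta_0)$ for $s\ge1$, and which has $\eta>0$ for $s>-1$.
Attach $\partial M\times[-\epsilon,0]$ to $M$. Embed the result by
$$(y,s)\mapsto\big(F(y,\epsilon\xi(s/\epsilon)),\ \epsilon\eta(s/\epsilon)\big)$$
in the collar and by $(F,\epsilon\eta_0)$ elsewhere. Property (1) holds. In the collar
the induced metric is $ds^2+g_{\epsilon\xi(s/\epsilon)}$.

Next take coordinates $y$ centered at a point of $\partial M$, and let $T(y)$ be the
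first order Taylor polynomial of $F(y,0)$. Let $\zeta$ be a cutoff function which
equals $1$ near $0$. For $\epsilon'$ much smaller than $\epsilon$, add
$$\zeta(|y|/\epsilon')\,\zeta(r/\epsilon')\,\big(T(y)-F(y,0)\big)$$
to the embedding in the cylinder. This term has first derivatives $O(\epsilon')$ and
bounded second derivatives. It produces Property (2) and preserves Property (1), with
a smaller $r_0$. If $M$ is closed, we only make the corresponding change at an
interior point.

Treat $N$ in the same way. The volumes and areas have changed by amounts which tend to
zero with $\epsilon$. In the closed case, rescale $N$ to make the volumes equal.
Otherwise rescale $N$ to make the areas equal, and then lengthen one of the two
cylinders to make the volumes equal. Identify the lengthened manifolds with $M$ and
$N$ by diffeomorphisms which tend smoothly to the identity. As $\epsilon\to0$, the
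resulting metrics converge uniformly to $g$ and $h$, with bounded first derivatives.
\end{proof}

The following result is the central step of the paper.

\begin{lemma}\label{lem4.2}
Let $(M,g)$ be prepared and let the integer $j_0$ be sufficiently large. For every
integer $\Lambda\ge j_0+m$ and every $\delta>0$, there are metrics $g_j$ on $M$ for
$j_0\le j\le\Lambda$, and there are regions $E_0,\dots,E_m$, such that the manifolds
$M_j:=(M,j^2g_j)$ have the following properties.
\begin{enumerate}
\item $g_j$ is within $\delta$ of $g$ in $C^\alpha$. Near the boundary, $g_j$ is the
product metric $dr^2+g_j|_{\partial M}$. On the concentric set $\frac12U$ we have
$g_j=g$.
\item $M_{j_0+i}\cong\sum_{d=0}^m\binom idE_d$ for $0\le i\le\Lambda-j_0$.
\item $E_{m-1}$ and $E_m$ are sums of boxes.
\item If $m\ge3$, then Assertions (2) and (3) hold for the manifolds $\partial M_j$,
with $m-1$ in place of $m$ and with suitable regions of that dimension.
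\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be $M$ if $M$ is closed. Otherwise let $Y$ be the union of $M$ and its
reflection in the mirror. Then $Y$ is a closed smooth submanifold of $\RR^{q+1}$.

\smallbreak\noindent{\it Step 1. The polyhedron.}
Choose a smooth triangulation of $M$ with ordered vertices which on the cylinder is
the standard product triangulation over an ordered triangulation of $\partial M$. We
order the vertices so that the projection to $\partial M$ preserves the order. Let
$1/\epsilon$ be a large integer. Take the standard (edgewise) subdivision of order
$1/\epsilon$, and replace each simplex by the affine simplex with the same vertices.
Add the mirror image if $M$ has boundary. Call the resulting polyhedron $K$.

Only finitely many shapes occur in the subdivision. So for small $\epsilon$ we have the
usual properties of a secant approximation \cite[\S\S8--10]{Mu}. The $m$ simplices
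have diameter at most $C\epsilon$ and volume at least $\epsilon^m/C$. Furthermore $K$
is the graph of a section of the normal bundle of $Y$ which has size $O(\epsilon^2)$
and Lipschitz constant $O(\epsilon)$. The projection of the subdivided cylinder to the
subdivided boundary is simplicial. Hence near the mirror $K$ is the product of an
interval with the corresponding polyhedron $K_\partial$ for $\partial M$.

A point of the dilated polyhedron $jK$ has the form $\sum_ux_u\,u$. Here $u$ runs over
the vertices of $K$, $x_u\ge0$, $\sum_ux_u=j$, and the vertices with $x_u>0$ span a
simplex. The properties just listed show that
\begin{equation}\label{eqn4.a}
|x_u(z)-x_u(z')|\le C_0|z-z'|/\epsilon\quad\text{for}\quad z,z'\in jK\,,
\end{equation}
where $C_0$ is independent of $\epsilon$. By scaling, it is independent of $j$. Fix an
integer $L>3C_0$. We require that $j_0\ge(m+1)L+m$.

\smallbreak\noindent{\it Step 2. Smoothing.}
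We smooth by local averaging, as is commonly done in manifold fitting. Let $\kappa$ be
a smooth radial function on $\RR^{q+1}$ which is positive on the open unit ball and
zero elsewhere. Let $P=jK$ and let $\dist(x,P)<\epsilon/2$. Take averages over $z\in P$
with respect to $m$ dimensional measure weighted by $\kappa((z-x)/\epsilon)$. Let $b(x)$
be the average of $z$. Average the orthogonal projections on the normal spaces of $P$,
and let $\Pi(x)$ be the spectral projection of this average for the eigenvalues greater
than $\frac12$. Define
$$S(P):=\{x:\dist(x,P)<\epsilon/2,\ \Pi(x)(x-b(x))=0\}\,.$$
This rule commutes with the isometries of $\RR^{q+1}$. For a plane, $b$ is the
orthogonal projection on that plane, and the rule returns the plane itself.

Fix $\Lambda$, let $j\le\Lambda$, and let $\epsilon\to0$. Place the origin at any point
of $jY$, let $T$ be the tangent plane there, and magnify by $1/\epsilon$. In the ball of
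radius $10$, $P$ becomes the graph over $T$ of a function whose size and Lipschitz
constant are $O(\epsilon)$. All derivatives in $x$ fall on $\kappa$. So in the ball of
radius $8$ the maps $b$ and $\Pi$ are smooth, and they differ from the maps defined by
$T$ by $O(\epsilon)$ in every $C^l$ norm. Projection on $T^\perp$ is injective on the
range of $\Pi(x)$. Thus the equation of $S(P)$ is an $O(\epsilon)$ perturbation of the
equation of $T$. By the implicit function theorem, $S(P)$ is locally the graph over $T$
of a function which is $O(\epsilon)$ in every $C^l$ norm. The same is true of $jY$.

We undo the magnification and draw two conclusions. First, $S(P)$ is the graph of a
smooth section of the normal bundle of $jY$ which has size $O(\epsilon^2)$, first
derivatives $O(\epsilon)$, and bounded second derivatives. Let $j^2g_j$ be the metric
which this graph induces on $M$. Then $g_j\to g$ uniformly with bounded first
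derivatives. The section vanishes over $j\cdot\frac12U$. Near the mirror it is
independent of $r$, by translation invariance. This gives Assertion (1) for small
$\epsilon$. It also identifies $M_j$ with the part of $S(P)$ where $r\ge0$.

Second, the nearest point projection $\pi:P\to S(P)$ moves points by $O(\epsilon^2)$,
and in the graph coordinates above it differs from the identity by a map with small
Lipschitz constant. So $\pi$ is a homeomorphism which is a smooth embedding on each
simplex. Near the mirror it preserves $r$. The point $\pi(z)$ and the germ of $S(P)$ at
that point depend only on the part of $P$ within distance $3\epsilon$ of $z$.

\smallbreak\noindent{\it Step 3. Counting tiles.}
Let $\sigma$ be an $m$ simplex of $K$ in $\{r\ge0\}$. Let $n=(n_u)$ be a family of
non-negative integers indexed by the vertices of $\sigma$, let $|n|:=\sum_un_u$, and
suppose that $1\le j-|n|\le m$. The associated {\it cell} is
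$$\{z\in j\sigma:\ n_u\le x_u(z)\le n_u+1\text{ for all }u\in\sigma\}\,.$$
Its image under $\pi$ is a {\it tile}. The tiles partition $M_j$ up to null sets. Put
$\bar n_u:=\min(n_u,L)$. The {\it type} of the cell is the triple
$(\sigma,\,j-|n|,\,\bar n)$. Let $\omega$ be the face of $\sigma$ spanned by the
vertices with $n_u\ge L$. It is determined by the type, and it is non-empty because
$j\ge j_0$.

We claim that tiles of the same type are congruent, even if they belong to different
values $j$ and $j'$. Let $n$ and $n'$ define the two cells. Translation by
$\sum_{u\in\omega}(n'_u-n_u)\,u$ carries the first cell to the second. Let $z\in jK$ be
within $3\epsilon$ of the first cell. By Equation (\ref{eqn4.a}), $x_u(z)>n_u-L\ge0$ for
$u\in\omega$. The translation changes only these coordinates, and it leaves them greater
than $n_u'-L\ge0$. So it carries $z$ into $j'K$. By symmetry, it identifies the
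$3\epsilon$ neighborhoods of the two cells in $jK$ and in $j'K$. If $\omega$ lies in the
mirror, then the translation preserves $r$. If it does not, then these neighborhoods do
not meet the mirror. The claim now follows from Step 2.

Let $\dim\omega=f$. A cell of the given type is specified by the $f+1$ non-negative
integers $n_u-L$ for $u\in\omega$. If $j=j_0+i$, their sum is $i+c$, where
$c:=j_0-(j-|n|)-|\bar n|\ge0$ depends only on the type. The number of cells of this type
is therefore
\begin{equation}\label{eqn4.b}
\binom{i+c+f}{f}=\sum_{d=0}^f\binom id\binom{c+f}{f-d}\,.
\end{equation}
The coefficients are non-negative integers. This proves Assertion (2). To obtain
Assertion (3), we must examine the types with $f\ge m-1$.

\smallbreak\noindent{\it Step 4. The types with $f=m-1$.}
By Equation (\ref{eqn4.b}), each such type contributes one tile to $E_{m-1}$ and nothing
to $E_m$. Fix $\sigma$ and $\omega$, and let $u$ be the vertex of $\sigma$ opposite to
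$\omega$. The lattice spanned by the edges of $\omega$ acts on the slab $0\le x_u\le L$
in the affine hull of $j\sigma$. One cell of each of these types, suitably translated,
makes up a fundamental domain for this action.

Near such cells, $P$ agrees with the union of two half planes with a common edge. This
is the orthogonal product of a broken line and $\RR^{m-1}$. By translation invariance,
its smoothing is the product of a smooth curve and $\RR^{m-1}$, and $\pi$ is a product
map. So the tiles make up a fundamental domain for the lattice in the product of an arc
and $\RR^{m-1}$. Their sum is congruent to the product of that arc and a parallelepiped.
This is a box. It stands on the boundary exactly when $\omega$ lies in the mirror.

\smallbreak\noindent{\it Step 5. The types with $f=m$.}
Near these cells $P$ is a plane and $\pi$ is the identity. For fixed $\sigma$ the tiles
fill a translate of the Euclidean simplex $l\sigma$, where $l:=j-(m+1)L$. We cut this
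simplex afresh, using Hadwiger's decomposition \cite{Ha}. In affine coordinates,
$$l\sigma=\{l\ge y_1\ge\dots\ge y_m\ge0\}\,.$$
Cut it according to the integer parts of the $y_s$. If these take $\nu$ distinct values
with multiplicities $d_1,\dots,d_\nu$, then the piece is a translate of a fixed affine
product of simplices of dimensions $d_1,\dots,d_\nu$. It occurs $\binom l\nu$ times.
Since $l-i$ is a non-negative constant, $\binom l\nu$ is a combination of the $\binom id$
for $d\le\nu$ with non-negative integer coefficients. We use these pieces in place of the
tiles with $f=m$ in defining the $E_d$. Only $\nu\ge m-1$ contributes to $E_{m-1}$ and
$E_m$.

If $\nu=m$, the piece is a parallelepiped. If $\nu=m-1$, it is the Minkowski sum of a
triangle and a parallelepiped $Q\subset\RR^{m-2}$. Let $\tau$ be the orthogonal
projection of the triangle on $(\RR^{m-2})^\perp$. The piece is a fundamental domain for
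the lattice of $Q$ acting on $\tau\times\RR^{m-2}$, so it is congruent to $\tau\times Q$.
One cut and a half turn change $\tau$ into a parallelogram. This proves Assertion (3).

Finally, $\partial M_j$ is the smoothing of $jK_\partial$ by the rule of Step 2 in
$\RR^q$, with the radial function $\int\kappa(\,\cdot\,,r)\,dr$. Steps 3, 4, and 5 apply
to it and give Assertion (4).
\end{proof}

\section{Proof of Theorems \ref{thm1.2} and \ref{thm1.3}}\label{Sect5}

In Theorem \ref{thm1.2}, it is clear that (2) implies (3) and that (3) implies (4).
Since $v$ and $w$ are continuous in $C^0$, Equation (\ref{eqn1.a}) shows that (4)
implies (1). In Theorem \ref{thm1.3} (1) the condition is necessary, because the
Pontryagin numbers are integrals of local invariants of an oriented Riemannian manifold.

It remains to construct the congruent metrics. We distinguish three cases:
\begin{enumerate}
\item[(I)] The manifolds are closed, and $\alpha<1$.
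\item[(II)] There is a boundary, $m\ge3$, orientations are ignored, and $\alpha<1$.
\item[(III)] There is a boundary, and $\alpha<\frac23$.
\end{enumerate}
In Cases (I) and (II), choose $\beta$ with $\frac\alpha{2-\alpha}<\beta<1$. In Case
(III), choose $\beta$ with $\frac\alpha{2-\alpha}<\beta<\frac12$.

By Lemma \ref{lem4.1}, we may assume that $(M,g)$ and $(N,h)$ are prepared. Fix $j_0$
large enough for both. Let $\Lambda$ be a large integer and set
$\rho:=\Lambda^{-\beta}$. From now on, all constants are independent of $\Lambda$. Lemma
\ref{lem4.2}, with $\delta=\Lambda^{-m-2}$, provides manifolds $M_j=(M,j^2g_j)$ and
$N_j=(N,j^2h_j)$. For large $\Lambda$,
\begin{equation}\label{eqn5.a}
|v(M_\Lambda)-v(N_\Lambda)|+|w(M_\Lambda)-w(N_\Lambda)|\le1\,.
\end{equation}

By a {\it pair} $X^\pm=(X,k^\pm)$ we mean two metrics on one compact manifold which are
within $\rho^2$ in $C^\alpha$ of compatible metrics $k_0$ and $k_1$. We require that $X$
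belong to a finite list and that $(k_0,k_1)$ belong to a compact set, both independent of
$\Lambda$. Lemma \ref{lem2.2} then applies to all pairs with one constant. Set
$\Theta:=0$, $\Lambda^{m-3}$, or $\Lambda^{m-2}$ in Cases (I), (II), or (III),
respectively. A sum of pairs is {\it small} if it has at most $C\Lambda^{m-2}$ terms, of
which at most $C\Theta$ have non-empty boundary.

\begin{lemma}\label{lem5.1}
There is a small sum of pairs $\XX^\pm$ and a sum of boxes $F$ such that
$$M_\Lambda+\XX^-+F\cong N_\Lambda+\XX^++F\,.$$
\end{lemma}

\begin{proof}
Let $n:=\Lambda-j_0$. By Lemma \ref{lem4.2},
\begin{equation}\label{eqn5.b}
M_\Lambda\approx M_{j_0}+\textstyle\sum_{d=1}^{m-2}\binom ndE_d\,.
\end{equation}
For $1\le d\le m-2$, let $M^+_{(d)}$ and $M^-_{(d)}$ be the sums of the manifolds
$\binom diM_{j_0+i}$ over those $i$ with $d-i$ even and with $d-i$ odd, respectively.
Each consists of $2^{d-1}$ copies of $M$, with metrics within $C\delta\le\rho^2$ of fixed
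multiples of $g$. So $M^\pm_{(d)}$ is a pair. Expand both manifolds by Lemma
\ref{lem4.2} (2) and compare the coefficients of each $E_{d'}$. Binomial inversion gives
\begin{equation}\label{eqn5.c}
E_d+M^-_{(d)}\cong M^+_{(d)}\,.
\end{equation}
We claim that there is a small sum of pairs $\mathcal A^\pm$ with
\begin{equation}\label{eqn5.d}
M_\Lambda+\mathcal A^-\approx M_{j_0}+\mathcal A^+\,.
\end{equation}
In Cases (I) and (III), take $\mathcal A^\pm:=\sum_d\binom ndM^\pm_{(d)}$.

In Case (II), the term with $d=m-2$ contains too many pairs with boundary, and we replace
them by closed pairs. Let $D^\pm$ be the double of $M^\pm_{(m-2)}$ and let $\Sigma^\pm$ be
its boundary. Let the interval $I$ and the circle $S^1$ have length $1$. The metrics are
products near the boundary and orientations are ignored. Cutting off collars therefore
gives
$$2M^\pm_{(m-2)}+\Sigma^\pm\times S^1\cong D^\pm+\Sigma^\pm\times I\,.$$
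By Lemma \ref{lem4.2} (4) and the analogue of Equation (\ref{eqn5.c}), $\Sigma^+$ is
congruent to the sum of $\Sigma^-$ and some parallelepipeds of dimension $m-1$. Hence
$\Sigma^+\times S^1\approx\Sigma^-\times S^1$ and $\Sigma^+\times I\approx Z$, where
$Z:=\Sigma^-\times I$. Consequently
\begin{align*}
2E_{m-2}+D^-+Z&\cong2E_{m-2}+2M^-_{(m-2)}+\Sigma^-\times S^1\\
&\approx2M^+_{(m-2)}+\Sigma^+\times S^1\approx D^++Z\,.
\end{align*}
This relation can be applied repeatedly with a single copy of $Z$. Write
$\binom n{m-2}=2n'+n''$ with $n''\in\{0,1\}$. Then Equation (\ref{eqn5.d}) holds for the
small sum
$$\mathcal A^\pm:=n'D^\pm+Z+n''M^\pm_{(m-2)}
+\textstyle\sum_{d=1}^{m-3}\binom ndM^\pm_{(d)}\,.$$
This proves the claim.

In the same way $N_\Lambda+\mathcal B^-\approx N_{j_0}+\mathcal B^+$ for a small sum
$\mathcal B^\pm$. Let $M_*:=(M,j_0^2g)$ and $N_*:=(N,j_0^2h)$. Lemma \ref{lem1.5} gives
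$M_*+X^-\cong N_*+X^+$, where $X^\pm$ does not depend on $\Lambda$. By the uniqueness of
collars, we may pull back one of the two metrics on $X$ by a diffeomorphism so that they
become compatible. Adding the three relations yields
\begin{equation}\label{eqn5.e}
M_\Lambda+\XX^-\approx N_\Lambda+\XX^+
\end{equation}
for the small sum of pairs
\begin{align*}
\XX^-&:=\mathcal A^-+\mathcal B^++M_*+N_{j_0}+X^-,\\
\XX^+&:=\mathcal A^++\mathcal B^-+M_{j_0}+N_*+X^+\,.
\end{align*}

By Equation (\ref{eqn5.a}), the volumes of the two sides of Equation (\ref{eqn5.e})
differ by at most $C\Lambda^{m-2}$, and their boundary areas differ by at most $C\Theta$.
Consider the pairs of flat product metrics on $T^{m-1}\times I$, or on $T^m$, in which one
circle has a length in $[1,2]$ and all the other factors have length $1$. Both members of
such a pair are congruent to sums of boxes. So adding the pair to $\XX^\pm$ preserves
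Equation (\ref{eqn5.e}). Add at most $C\Theta$ pairs of the first kind to make the
boundary areas equal. Then add at most $C\Lambda^{m-2}$ pairs of the second kind to make
the volumes equal. The sum $\XX^\pm$ is still small. The two sums of boxes which are
implicit in Equation (\ref{eqn5.e}) now have the same $v$ and $w$. They are congruent by
Lemma \ref{lem2.1} (1).
\end{proof}

Apply Lemma \ref{lem2.2} to each pair in $\XX^\pm$. Add the resulting regions $Y$ to both
sides of the congruence of Lemma \ref{lem5.1}, and divide all lengths by $\Lambda$.
Keeping the same names for the rescaled objects, we obtain
\begin{equation}\label{eqn5.f}
(M,g_\Lambda)+\textstyle\sum_i(B_i,e_i^-)+F\cong(N,h_\Lambda)+\sum_i(B_i,e_i^+)+F\,.
\end{equation}
The $B_i$ now have the common radius $C\rho/\Lambda$. The total volume of the balls is at
most
$$C\Lambda^{m-2}\rho^{-m-2}(\rho/\Lambda)^m=C\Lambda^{2\beta-2}\,.$$
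The total boundary area of the half balls is at most
$$C\Theta\rho^{-m-1}(\rho/\Lambda)^{m-1}=C\Theta\Lambda^{2\beta+1-m}\,.$$
This is $0$, $C\Lambda^{2\beta-2}$, or $C\Lambda^{2\beta-1}$ in the three cases. Finally,
$$\sup|e_i^\pm-e|+[e_i^\pm-e]_\alpha\le C\rho^2+C\rho^{2-\alpha}\Lambda^\alpha
\le C\Lambda^{\alpha-\beta(2-\alpha)}\,.$$
By the choice of $\beta$, all three bounds tend to zero as $\Lambda\to\infty$.

By Lemma \ref{lem4.2} (1), each of $(M,g_\Lambda)$ and $(N,h_\Lambda)$ contains a fixed
Euclidean half ball, or a fixed Euclidean ball in Case (I). For large $\Lambda$ we can
therefore place disjoint copies of all the $B_i$ inside it, along a cubical grid, and
leave a smaller half ball or ball unused. Replace the Euclidean metric on these copies by
$e_i^-$ in $M$ and by $e_i^+$ in $N$. This defines smooth metrics $g'$ and $h'$. The
changes have disjoint supports, so the H\"older seminorm of their sum is at most twice
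the largest of their seminorms. Hence $g'\to g$ and $h'\to h$ in $C^\alpha$ as
$\Lambda\to\infty$.

By construction,
$$(M,g')+\textstyle\sum_i(B_i,e)\cong(M,g_\Lambda)+\sum_i(B_i,e_i^-)\,,$$
and similarly for $N$. Put $F':=F+\sum_i(B_i,e)$. Equation (\ref{eqn5.f}) becomes
$$(M,g')+F'\cong(N,h')+F'\,.$$
Lemma \ref{lem2.1} (2) cancels $F'$. Thus $(M,g')\cong(N,h')$, which proves both
theorems. \qed

\end{document}
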